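\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bf Almost Envy-Freeness for Two Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the division of indivisible goods between two groups of agents. Kyropoulou, Suksompong, and Voudouris determined, by an extensive case analysis, the group sizes for which envy-freeness up to one good (EF1) can be guaranteed under binary valuations. We give a short, self-contained proof of their characterization that uses only linear dependence and averaging. Moreover, by a separate argument based on the Borsuk--Ulam theorem, we show that the same characterization holds for arbitrary monotonic valuations. This simplifies the proof of a recent theorem of Alipour and Jafari and settles the one case that they left open, in which a group of five agents faces a single agent.
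\end{abstract}

\section{Introduction}

When two households divide a set of goods, all members of a household enjoy the same bundle, even though they may disagree about what it is worth. It is natural to ask that every member find the outcome \emph{envy-free up to one good (EF1)}: any envy that she has should disappear once some good is taken out of the other bundle. This is always possible for two individuals, but it becomes harder as the groups grow. The main theorem of \citet{KSV20} says exactly how large the groups can be when valuations are binary. It also covers \emph{envy-freeness up to any positively valued good (EFX)}, which coincides with EF1 for such valuations.

\begin{theorem}[\citealp{KSV20}]
\label{thm:main}
Consider two groups of sizes $n_1\geq n_2\geq 1$. An EF1 (equivalently, EFX) allocation exists in every instance with binary valuations if and only if $n_1+n_2\leq 5$ or $(n_1,n_2)=(5,1)$.
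\end{theorem}

The difficulty lies in showing existence for the sizes $(5,1)$ and $(3,2)$. The original proof treats them separately. For each, it applies several preprocessing rules and then eliminates the irreducible instances through five cases and a number of subcases. Recently, \citet{AJ26} proved that EF1 is attainable for any five agents with monotonic valuations. This gives a second proof for $(3,2)$, which relies on finding generators for the third homology group of the neighborhood complex of a generalized Kneser graph.

\subsection{Our Results}

In Section~\ref{sec:binary}, we prove Theorem~\ref{thm:main} in full, without appealing to any outside result. The point is that $(5,1)$ and $(3,2)$ are the same problem: given five sets of goods, choose half of all the goods so as to include at least half of each set, rounded down. To solve it, we start from an equal fractional split and shift it until at most five goods are divided. By symmetry, at most two goods then remain to be chosen, and they can be chosen greedily. No instances are enumerated.

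In Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, we show that the characterization for EF1 is unchanged for arbitrary monotonic valuations. Again one argument handles all of the positive cases. It recovers the five-agent theorem of \citet{AJ26} with a single application of the Borsuk--Ulam theorem in place of the homology computation. It also establishes existence for $(5,1)$, which to our knowledge is new even for additive valuations.

\subsection{Further Related Work}

The rounding statement that we use, Lemma~\ref{lem:rounding}, is not new. \citet{AJ26} proved it as a tool for comparing two simplicial complexes. It is also closely related to the theorem of \citet{CNQT26} that square-free monomial ideals in five variables are normal; like ours, their proof passes to few fractional coefficients, takes complements, and reduces to a total weight of one or two. Section~\ref{sec:binary} contributes a compact proof of the lemma and the observation, which we have not seen elsewhere, that it immediately yields both existence results in Theorem~\ref{thm:main}. Moving a fractional point along a linear dependence is a standard technique in discrepancy theory \citep{BF81}. In group fair division, \citet{GY25} obtained EF1 for four agents with additive valuations by rounding the solution of a linear program. They saved one fractional variable by optimizing, as we do by choosing a sign.

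For monotonic valuations, the idea of coloring each allocation by an agent who rejects it is due to \citet{KSV20}, who used it to reduce the five-agent case to a conjecture of \citet{JA17}. Our use of the Borsuk--Ulam theorem follows the necklace-splitting argument of \citet{AW86}. \citet{DF25} and \citet{HMMS26} combined such splittings with independent random rounding to obtain asymptotic bounds for non-additive valuations. We apply this method to the color classes rather than to the valuations. Like \citet{AJ26}, we end with a count involving the ten pairs from a set of five goods, although the count is a different one.

\section{Preliminaries}

Let $G$ be a set of $m$ goods. For a \emph{bundle} $X\subseteq G$, write $\overline{X}:=G\setminus X$. An \emph{allocation} gives a bundle $X$ to the first group, which has $n_1$ agents, and $\overline{X}$ to the second group, which has $n_2$ agents. Each agent has a valuation $u$ on bundles with $u(\emptyset)=0$ that is \emph{monotonic}, meaning that $u(X)\leq u(X')$ whenever $X\subseteq X'$. The valuation is \emph{binary} if $u(X)=|X\cap D|$ for some set $D$ of \emph{desired} goods.

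\begin{definition}
An agent with valuation $u$ regards a bundle $X$ as
\begin{itemize}
\item \emph{EF1} if $u(X)\geq u(\overline{X}\setminus Y)$ for some set $Y$ of at most one good;
\item \emph{EFX} if $u(X)\geq u(\overline{X}\setminus\{g\})$ for every $g\in\overline{X}$ with $u(\{g\})>0$.
\end{itemize}
An allocation is EF1 (resp., EFX) if every agent regards the bundle of her group as EF1 (resp., EFX).
\end{definition}

For a binary valuation, both conditions say that $|X\cap D|\geq |D\setminus X|-1$, or equivalently,
\begin{equation}
\label{eq:ef1}
|X\cap D|>\frac{|D|}{2}-1.
\end{equation}
Since we can always add agents who value nothing, existence carries over to smaller groups and non-existence to larger groups. Given a vector $x\in\mathbb{R}^G$, we call $x(D):=\sum_{g\in D}x_g$ the \emph{weight} of $D$.

\section{Fixed Groups with Binary Valuations}
\label{sec:binary}

In this section, we prove Theorem~\ref{thm:main}. We think of $x\in[0,1]^G$ as a fractional bundle, whose complement $\overline{x}$ is given by $\overline{x}_g:=1-x_g$. If $S$ is a bundle with $|S|=x(G)$, then for every $D\subseteq G$,
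\begin{equation}
\label{eq:complement}
|S\cap D|-x(D)=|\overline{S}\cap\overline{D}|-\overline{x}(\overline{D}).
\end{equation}
Indeed, the right-hand side equals $(m-|S|-|D|+|S\cap D|)-(m-|D|-x(G)+x(D))$.

\begin{lemma}
\label{lem:rounding}
Let $D_1,\dots,D_5\subseteq G$, and let $x\in[0,1]^G$ be such that $x(G)$ is an integer. There exists a bundle $S$ with $|S|=x(G)$ and $|S\cap D_i|>x(D_i)-1$ for every $i$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. If some $x_g$ is $0$ or $1$, delete $g$, apply the induction hypothesis, and add $g$ to $S$ exactly when $x_g=1$.

If $m\geq 6$, we can always reach this situation. The five equations $z(G)=z(D_1)=\dots=z(D_4)=0$ have a nonzero solution $z\in\mathbb{R}^G$, and we may choose its sign so that $z(D_5)\geq 0$. Move $x$ in the direction $z$ until some coordinate reaches $0$ or $1$. This preserves $x(G)$ and decreases no $x(D_i)$.

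Hence we may assume that $m\leq 5$ and $0<x_g<1$ for all $g$. By \eqref{eq:complement}, we are free to replace $x$ and all of the sets $D_i$ by their complements. Since the integers $x(G)$ and $\overline{x}(G)$ sum to at most $5$, we may therefore also assume that $x(G)\leq 2$.

If $x(D_i)<1$ or $D_i=G$, the $i$th inequality holds for any $S$ of size $x(G)$. Call the remaining sets \emph{critical}. A critical set has $1\leq x(D_i)<x(G)\leq 2$. So if there is one, then $x(G)=2$, and it suffices to find two goods that together meet every critical set.

Each critical set carries at least half of the total weight, so by averaging, some good $p$ lies in at least half of the critical sets. At most two critical sets miss $p$. Each of them has weight at least $1$ and is contained in $G\setminus\{p\}$, which has weight less than $2$. Thus some good $q\neq p$ lies in all of them, and we take $S=\{p,q\}$.
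\end{proof}

Both existence results follow by setting every coordinate of $x$ to $1/2$.

\begin{theorem}
\label{thm:existence}
With binary valuations, every instance with group sizes $(5,1)$ or $(3,2)$ admits an EF1 allocation.
\end{theorem}

\begin{proof}
For $(5,1)$, let $D_1,\dots,D_5$ be the desired sets in the first group. Let $E$ be the desired set of the single agent, with one good dropped if its size is odd. Apply Lemma~\ref{lem:rounding} to the set of goods $E$, the sets $D_i\cap E$, and $x\equiv 1/2$. Give $E\setminus S$ to the single agent, so that \eqref{eq:ef1} holds for her, and give all other goods to the first group. Its $i$th agent receives more than $|D_i\cap E|/2-1+|D_i\setminus E|\geq |D_i|/2-1$ desired goods.

For $(3,2)$, let $D_1,D_2,D_3$ be the desired sets in the first group and $D_4,D_5$ those in the second. Make $m$ even by adding, if necessary, a good that nobody desires. Apply Lemma~\ref{lem:rounding} to $D_1,D_2,D_3,\overline{D_4},\overline{D_5}$ and $x\equiv 1/2$, and give $S$ to the first group. Then \eqref{eq:ef1} holds directly for the first group, and by \eqref{eq:complement} for the second.
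\end{proof}

For the converse, we recall the examples of \citet{KSV20}.

\begin{proposition}
\label{prop:nonexistence}
For each of the group sizes $(6,1)$, $(4,2)$, and $(3,3)$, some instance with binary valuations admits no EF1 allocation.
\end{proposition}

\begin{proof}
View the goods as vertices, and an agent who desires exactly two goods as an edge. By \eqref{eq:ef1}, her group must receive an endpoint of this edge.
\begin{itemize}
\item For $(6,1)$, let the first group be the edges of $K_4$, and let the single agent desire all four goods. The first group needs three goods and the single agent needs two.
\item For $(4,2)$, let the first group be the sides of a square and the second group its diagonals. Any set of vertices that meets all four sides contains both endpoints of a diagonal.
\item For $(3,3)$, let each group be the edges of the same triangle. Each group needs two of the three goods.\qedhere
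\end{itemize}
\end{proof}

Every pair allowed by Theorem~\ref{thm:main} is coordinatewise at most $(5,1)$ or $(3,2)$, and every other pair with $n_1\geq n_2\geq 1$ is coordinatewise at least $(6,1)$, $(4,2)$, or $(3,3)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Fixed Groups with General Valuations}
\label{sec:general}

We now allow arbitrary monotonic valuations. The only outside result that we use is the Borsuk--Ulam theorem: every continuous map $f$ from the unit sphere $\mathbb{S}^d\subseteq\mathbb{R}^{d+1}$ to $\mathbb{R}^d$ with $f(-z)=-f(z)$ has a zero \citep[Theorem~2.1.1]{Mat03}. It takes over the role of linear dependence, leaving at most five goods undecided.

Say that an agent \emph{rejects} a bundle if she does not regard it as EF1. By monotonicity, she then rejects all of its subsets too. We start with an observation that \citet{KSV20} made for bundles of size $m/2$.

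\begin{lemma}
\label{lem:reject}
If an agent rejects the bundles $X$ and $X'$, which may be equal, then at least two goods lie outside $X\cup X'$.
\end{lemma}

\begin{proof}
If $Y:=G\setminus(X\cup X')$ has at most one good, then $u(X)<u(\overline{X}\setminus Y)\leq u(X')$. By symmetry $u(X')<u(X)$, a contradiction.
\end{proof}

The next lemma deals with the undecided goods. A \emph{maximal chain} in a set $R$ is a sequence of subsets that leads from $\emptyset$ to $R$ by adding one good at a time.

\begin{lemma}
\label{lem:local}
Let $R$ be a set of at most five goods, let $w_g>0$ for $g\in R$, and put $w(S):=\prod_{g\in S}w_g$ for $S\subseteq R$. Let $\cZ$ be a family of subsets of $R$ that meets every maximal chain. Suppose that $(\cP_1,\dots,\cP_r)$ and $(\cQ_1,\dots,\cQ_r)$ are partitions of $\cZ$ into nonempty classes such that for every $i$,
\begin{itemize}
\item[(a)] $|T\setminus S|\geq 2$ for all $S\in\cP_i$ and $T\in\cQ_i$, and
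\item[(b)] $\sum_{S\in\cP_i}w(S)=\sum_{T\in\cQ_i}w(T)$.
\end{itemize}
Then $r\geq 6$.
\end{lemma}

\begin{proof}
Each member of $\cZ$ occurs in both partitions, so by (a) its size is at least $2$ and at most $|R|-2$. In particular, $|R|\geq 4$. If $|R|=4$, then $\cZ$ consists of all six pairs and (a) forces $T=R\setminus S$, so $r=6$. Assume from now on that $|R|=5$ and, for a contradiction, that $r\leq 5$.

Let $\cA_i$ be the set of pairs in $\cQ_i$, and let $\cB_i$ be the set of pairs $b$ with $R\setminus b\in\cP_i$. Put $\cA:=\bigcup_i\cA_i$ and $\cB:=\bigcup_i\cB_i$. Considering a maximal chain through $a$ and $R\setminus b$, we see that
\begin{equation}
\label{eq:chain}
a\in\cA\ \text{ or }\ b\in\cB\qquad\text{for any two disjoint pairs $a$ and $b$.}
\end{equation}
By (a), if $a\in\cA_i$ and $b\in\cB_i$, then $a=b$. Hence each index $i$ is of exactly one of three types.
\begin{itemize}
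\item Type 1: $|\cA_i|\geq 2$. By (a), the members of $\cP_i$ avoid all pairs in $\cA_i$. So $\cP_i=\{c_i\}$ for a pair $c_i\in\cA$ that is disjoint from these pairs. By (b), $w(c_i)>w(a)$ for all $a\in\cA_i$.
\item Type 2: $|\cB_i|\geq 2$. By (a), the members of $\cQ_i$ contain all pairs in $\cB_i$. So $\cQ_i=\{R\setminus c_i\}$ for a pair $c_i\in\cB$ that is disjoint from these pairs. By (b), $w(R\setminus c_i)>w(R\setminus b)$, that is, $w(c_i)<w(b)$, for all $b\in\cB_i$.
\item Type 3: $|\cA_i\cup\cB_i|\leq 1$.
\end{itemize}
Let $\alpha$ and $\beta$ be the numbers of indices of types 1 and 2, let $\cM$ be the union of the sets $\cA_i\cup\cB_i$ of type~3, and let $s:=|\cM|$. Then $\alpha+\beta+s\leq 5$. Complementing all members of $\cZ$, swapping the two partitions, and inverting each $w_g$ preserves the hypotheses and exchanges $\cA_i$ with $\cB_i$. We may thus assume that $\alpha\geq\beta$.

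First, we claim that $s\geq 2$. Name the goods so that $w_1\geq\dots\geq w_5$. Neither $\{1,2\}$ nor $\{1,3\}$ is disjoint from a pair with larger $w$, so each of them lies in $\cM$ if it lies in $\cA$. Neither $\{3,5\}$ nor $\{4,5\}$ is disjoint from a pair with smaller $w$, so each of them lies in $\cM$ if it lies in $\cB$. By \eqref{eq:chain}, $\cM$ contains one of $\{1,2\},\{3,5\}$ and one of $\{1,3\},\{4,5\}$. This proves the claim, and it follows that $\beta\leq 1$.

Next, we claim that $|\cA|\leq s+2\alpha+1$. This is clear if $\alpha=0$. Otherwise, let $c$ maximize $w$ among the pairs $c_i$ of type 1. Then $c$ lies in no $\cA_i$ of type 1, so $c\in\cM$. Write $N(a)$ for the set of three pairs disjoint from a pair $a$. Every $N(c_i)$ contains $c$ or a member of $N(c)$. Therefore each of the other $\alpha-1$ sets $\cA_i\subseteq N(c_i)$ of type 1 has at most two pairs outside $\cM\cup N(c)$, and $|\cA|\leq s+3+2(\alpha-1)$, as claimed.

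Finally, view $\cB$ as a graph on $R$. It has at most $s+3\beta$ edges. By \eqref{eq:chain}, it contains the triangle $N(a)$ for every pair $a\notin\cA$, so it has at least $10-(s+2\alpha+1)\geq s+2\beta-1$ triangles. One, two, and three triangles require at least three, five, and six edges, respectively, and six edges that contain three triangles form a $K_4$. Since $2\leq s\leq 5$, this rules out $\beta=0$. If $\beta=1$, then $2\leq s\leq 3$, so $\cB$ is a $K_4$. However, for the index $i$ of type 2, the edge $c_i$ and the edges in $\cB_i$ together touch all five goods, a contradiction.
\end{proof}

Following \citet{KSV20}, call a bundle $X$ \emph{Exact1} for an agent if she rejects neither $X$ nor $\overline{X}$.

\begin{lemma}
\label{lem:coloring}
Fix an agent with a monotonic valuation, and color her Exact1 bundles with five colors. There exist bundles $X$ and $X'$ of the same color, possibly equal, with at most one good outside $X\cup X'$.
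\end{lemma}

\begin{proof}
Suppose not, and let $\cE_1,\dots,\cE_5$ be the color classes. Define $\sigma(X)$ to be $-1$ if the agent rejects $X$, $1$ if she rejects $\overline{X}$, and $0$ if $X$ is Exact1. By Lemma~\ref{lem:reject}, $\sigma$ is well defined and cannot jump from $-1$ to $1$ when one good is added. It is also nondecreasing with respect to inclusion.

Lay out the goods as the consecutive unit intervals of $[0,m]$. Given $z\in\mathbb{S}^5$, cut $[0,m]$ into six consecutive pieces of lengths $mz_1^2,\dots,mz_6^2$, and let $x_g(z)$ be the fraction of good $g$ covered by the pieces $j$ with $z_j>0$. Then $x(z)$ is continuous in $z$, at most five of its coordinates lie strictly between $0$ and $1$, and $x_g(-z)=1-x_g(z)$. Let $X_z$ be a random bundle that contains each good $g$ independently with probability $x_g(z)$. Since $X_{-z}$ is distributed as $\overline{X_z}$, the Borsuk--Ulam theorem yields a point $z$ with
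\[
\mathbb{E}[\sigma(X_z)]=0\qquad\text{and}\qquad \Pr[X_z\in\cE_i]-\Pr[\overline{X_z}\in\cE_i]=0\quad\text{for } i=1,\dots,4.
\]
The latter equation also holds for $i=5$: the Exact1 bundles are closed under complementation, so the five differences sum to zero.

Let $I:=\{g: x_g(z)=1\}$ and $R:=\{g: 0<x_g(z)<1\}$. The possible values of $X_z$ are the bundles $I\cup S$ with $S\subseteq R$. Their probabilities are proportional to $\prod_{g\in S}w_g$, where $w_g:=x_g(z)/(1-x_g(z))$. As $\sigma$ is nondecreasing and has mean zero, $\sigma(I)\leq 0\leq\sigma(I\cup R)$. Hence $\cZ:=\{S\subseteq R:\sigma(I\cup S)=0\}$ meets every maximal chain in $R$. Partition $\cZ$ in two ways, into the classes
\[
\cP_i:=\{S\subseteq R: I\cup S\in\cE_i\}\qquad\text{and}\qquad \cQ_i:=\{T\subseteq R:\overline{I\cup T}\in\cE_i\}.
\]
The set of goods outside both $I\cup S$ and $\overline{I\cup T}$ is $T\setminus S$, so our supposition gives condition (a) of Lemma~\ref{lem:local}. The choice of $z$ gives condition (b), and in particular $\cP_i$ is empty exactly when $\cQ_i$ is. After discarding the empty classes, we have a contradiction to Lemma~\ref{lem:local}.
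\end{proof}

\begin{theorem}
\label{thm:monotonic}
Consider two groups of sizes $n_1\geq n_2\geq 1$. An EF1 allocation exists in every instance with monotonic valuations if and only if $n_1+n_2\leq 5$ or $(n_1,n_2)=(5,1)$. When $n_1+n_2\leq 5$, the two bundles can be chosen to differ in size by at most one.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:nonexistence}.

Suppose that an instance with sizes $(5,1)$ has no EF1 allocation. Then every bundle that is Exact1 for the single agent is rejected by some agent in the first group. Color the bundle by one such agent. Lemma~\ref{lem:coloring} now yields two bundles that violate Lemma~\ref{lem:reject}.

If $n_1+n_2\leq 5$, make $m$ even by adding, if necessary, a good that never changes the value of a bundle; removing it at the end preserves EF1. By \eqref{eq:ef1}, the Exact1 bundles of an auxiliary agent who desires every good are the bundles of size $m/2$. Suppose that no such bundle $X$ gives an EF1 allocation $(X,\overline{X})$, and color $X$ by an agent who rejects her group's bundle. Lemma~\ref{lem:coloring} yields $X$ and $X'$ of the same color with at most one good outside $X\cup X'$. As $|X|=|X'|=m/2$, equally many goods lie outside $\overline{X}\cup\overline{X'}$. This violates Lemma~\ref{lem:reject}, whichever group the agent belongs to.
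\end{proof}

\section{Conclusion and Future Work}

In this paper, we derive the binary characterization of \citet{KSV20} from one elementary rounding argument. We also show that, for two groups, the sizes for which EF1 can be guaranteed are the same for every class of valuations that contains the binary ones and is contained in the monotonic ones.

The proof in Section~\ref{sec:binary} is constructive, whereas the one in Section~\ref{sec:general} does not provide an efficient algorithm. It would be interesting to know whether the allocations of Theorem~\ref{thm:monotonic} can be found in polynomial time, at least for additive valuations. One may also ask whether binary and monotonic valuations still admit the same group sizes when envy is allowed up to two or more goods.

\end{document}
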